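\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\circst}{\circledast}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Bernoulli clock with blank hours]{The Bernoulli clock with blank hours: short proofs of the convolution and counting formulas for Bernoulli polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
El Maazouz and Pitman showed that the normalized Bernoulli polynomial $b_n=B_n/n!$ is, up to sign, the $n$th circular convolution power of $x-1/2$. From this they derived the law of the hour $I_n$ at which a walk stops on the \emph{Bernoulli clock}, a dial marked at random with $1,1,\dots,n,n$. We give short proofs of both results, each independent of the other. The convolution formula and its probabilistic form come from one integration by parts. For the clock, we allow some hours to be blank and move one mark by one hour. This shows that the deviation of the law of $I_n$ from uniform obeys a finite version of $b_n'=b_{n-1}$. The formula for that law in terms of Bernoulli numbers, and its reflection symmetry, follow by induction, with no continuous model, order statistics or Bernstein basis.
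\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{Bernoulli polynomials} $B_n(x)$ and \emph{Bernoulli numbers} $B_n=B_n(0)$ go back to the problem of summing powers of consecutive integers. Among their many equivalent definitions, the one we use describes $b_n(x):=B_n(x)/n!$ by repeated integration (see \cite[\S 9.5]{Montgomery}):
\begin{equation}\label{eq:def}
b_0=1,\qquad b_n'=b_{n-1},\qquad \int_0^1 b_n(x)\,dx=0\qquad (n\ge 1).
\end{equation}
Nothing else about these polynomials will be assumed.

Identify $[0,1)$ with the circle $\T=\R/\Z$. The \emph{circular convolution} of two bounded measurable functions on $\T$ is
\[
(f\circst g)(x)=\int_0^1 f(t)\,g(x-t)\,dt ,
\]
with $x-t$ reduced modulo $1$. Its powers are $f^{\circst 1}=f$ and $f^{\circst (n+1)}=f\circst f^{\circst n}$. El Maazouz and Pitman proved the following theorem and corollary \cite[Theorem 1.1, Corollaries 1.2 and 3.1]{EMP}.

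\begin{theorem}\label{thm:conv}
The polynomials $b_n$ are characterized by the two conditions
\begin{enumerate}[label=(\roman*)]
\item $b_0(x)=1$ and $b_1(x)=x-1/2$;
\item $b_n(x)=(-1)^{n-1}\,b_1^{\circst n}(x)$ for all $n\ge1$ and all $x\in[0,1)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:conv}
For $m,n\ge 1$ we have $b_m\circst b_n=-b_{m+n}$. If $X_1,\dots,X_n$ are independent with the beta$(1,2)$ density $2(1-x)$ on $[0,1)$, then $X_1+\dots+X_n$ modulo $1$ has density $1-2^nb_n$.
\end{corollary}

Three proofs of Theorem \ref{thm:conv} appear in \cite{EMP}. One combines the Fourier coefficients of $b_n$ with the uniqueness theorem for Fourier series. Another \cite[Lemma 2.1]{EMP} splits the convolution integral where the argument wraps around, differentiates it, checks its continuity and its mean, and identifies it by uniqueness. The third works with monomials and two identities for Bernoulli numbers. Sun \cite[Theorem 3.6]{Sun} also obtained $b_m\circst b_n=-b_{m+n}$ by differentiation, fixing the constants by the classical value of $\int_0^1B_mB_n$ \cite[p.~31]{Norlund}. Our proof evaluates the convolution directly, in the single line \eqref{eq:parts}. That line is a case of the first-order Euler--Maclaurin formula \cite[\S 1.2.11.2]{Knuth}. We claim no novelty for the identity, and only observe that nothing more is needed.

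The larger simplification concerns the combinatorial half of \cite{EMP}. Take a dial with hours $1,\dots,N$, where $N\ge 2n$. A \emph{marking} assigns each of the labels $1,\dots,n$ to two hours and leaves the other $N-2n$ hours blank. Choose a marking uniformly at random. Starting just before hour $1$, walk clockwise until a $1$ is met, then on until a $2$ is met, and so forth. Let $I_n$ be the hour at which the walk stops on an $n$, and put
\[
\delta_{n,N}(k):=\frac1N-\P(I_n=k)\qquad(1\le k\le N).
\]
The \emph{Bernoulli clock} of \cite{EMP} is the case $N=2n$, with no blank hours. Write $(y)_i=y(y-1)\cdots(y-i+1)$, with $(y)_0=1$.

\begin{theorem}\label{thm:clock}
For $n\ge1$, $N\ge 2n$ and $1\le k\le N$,
\begin{equation}\label{eq:law}
\delta_{n,N}(k)=\frac{2^n}{N}\sum_{i=0}^{n}\binom{k-1}{i}\frac{b_{n-i}(0)}{(N-1)_i}
\end{equation}
and
\begin{equation}\label{eq:sym}
\delta_{n,N}(N+1-k)=(-1)^n\,\delta_{n,N}(k).
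\end{equation}
In particular, $\delta_{n,N}(k)$ is a polynomial in $k$, and $\P(I_n=1)=(1-2^nB_n/n!)/N$.
\end{theorem}

For $N=2n$ this is \cite[Proposition 3.9 and Remark 3.5]{EMP}. The proof there realizes the clock by uniform random points on $\T$. It shows that the steps of the walk are independent beta variables and that $I_n$ is independent of the order statistics. It then expands the density of Corollary \ref{cor:conv} in the Bernstein basis in two ways and compares coefficients. The symmetry is inherited from $b_n(1-x)=(-1)^nb_n(x)$. The authors also give a recursion for the law of $I_n$, and point out that it explains neither the Bernoulli polynomials nor the symmetry \cite[Remark 4.4]{EMP}.

We replace this chain by one counting step, Lemma \ref{lem:insert}, which explains both. The idea is to remove a single mark rather than a pair, so that the remaining copy of $n$ becomes a blank hour. We have not found this lemma in the literature. It is a finite counterpart of \cite[Lemma 2.1]{EMP}, and it is close in spirit to the Seidel--Entringer recurrence for alternating permutations \cite{Entringer} and its extensions to cyclic orders by Ramassamy \cite{Ramassamy}. For a different permutation statistic, Huang \cite{Huang} also turns a Bernstein basis argument into a finite one.

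Section \ref{sec:conv} proves Theorem \ref{thm:conv} and Corollary \ref{cor:conv}. Section \ref{sec:clock}, which does not use them, proves Theorem \ref{thm:clock}. Section \ref{sec:bern} records a by-product, a positivity property conjectured in \cite{EMP}.

\section{Circular convolution with a linear function}\label{sec:conv}

In this section each $b_n$ is restricted to $[0,1)$ and extended to $\R$ with period $1$.

\begin{lemma}\label{lem:parts}
For $n\ge1$ and any constant $c$, convolution with $t\mapsto c-t$ takes $b_n$ to $b_{n+1}$.
\end{lemma}

\begin{proof}
Since $\int_0^1b_n=0$, the periodic function $b_{n+1}$ has no jump at the integers. It is thus continuous and piecewise polynomial, with derivative $b_n$ off $\Z$. For every $x$, integration by parts gives
\begin{equation}\label{eq:parts}
\int_0^1(c-t)\,b_n(x-t)\,dt=\Big[(t-c)\,b_{n+1}(x-t)\Big]_{t=0}^{t=1}-\int_0^1b_{n+1}(x-t)\,dt=b_{n+1}(x),
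\end{equation}
because $b_{n+1}$ has period $1$ and mean $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Condition (i) is immediate from \eqref{eq:def}. With $c=1/2$ the lemma reads $b_{n+1}=-b_1\circst b_n$, and (ii) follows by induction. Conversely, (i) and (ii) specify every term of the sequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conv}]
The first claim follows from (ii) and associativity. For the second, the density $g(t)=2(1-t)$ equals $1-2b_1(t)$, and the lemma with $c=1$ gives $g\circst(1-2^nb_n)=1-2^{n+1}b_{n+1}$. Hence $g^{\circst n}=1-2^nb_n$.
\end{proof}

\section{Combinatorics of the clock with blank hours}\label{sec:clock}

We include the empty clock, with $n=0$ and $N\ge1$. Its walk stays at the starting point $I_0=0$, which is none of the hours $1,\dots,N$. So
\begin{equation}\label{eq:start}
\delta_{0,N}(k)=\frac1N\qquad(1\le k\le N).
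\end{equation}
For $n\ge1$ the walk stops at one of the hours, so
\begin{equation}\label{eq:sum}
\sum_{k=1}^N\delta_{n,N}(k)=0 .
\end{equation}
These match the first and last conditions in \eqref{eq:def}. The next lemma supplies the middle one.

\subsection{Inserting the last mark}

\begin{lemma}\label{lem:insert}
For $n\ge1$, $N\ge2n$ and $1\le k<N$,
\begin{equation}\label{eq:diff}
\delta_{n,N}(k+1)-\delta_{n,N}(k)=\frac2N\,\delta_{n-1,N-1}(k).
\end{equation}
\end{lemma}

\begin{proof}
Mark a smaller dial of $N-1$ hours uniformly at random with the pairs $1,1,\dots,n-1,n-1$, a \emph{single} $n$, and $N-2n$ blanks. Let $T$ be the hour of the single $n$, and let $J$ be the hour at which the walk completes its $(n-1)$st leg, with $J=0$ if $n=1$. Then $T$ is uniform on $\{1,\dots,N-1\}$. Reading the single $n$ as a blank gives a uniform marking with $n-1$ pairs, so
\begin{equation}\label{eq:TJ}
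\P(T=k)-\P(J=k)=\delta_{n-1,N-1}(k)\qquad(1\le k<N).
\end{equation}

For $1\le k\le N$, insert a second $n$ so that it becomes hour $k$. This is a bijection onto the markings of $N$ hours that have an $n$ at hour $k$, and these make up a fraction $2/N$ of all markings. The first $n-1$ legs ignore the label $n$, so they end on the same mark as before. The walk therefore stops on the inserted mark exactly when that mark lies in the clockwise arc from $J$ to $T$. This means $J<k\le T$ when $J<T$, and it means $k>J$ or $k\le T$ when $J>T$. In both cases the indicator of the event is $1[J<k]-1[T<k]+1[T<J]$. Hence
\[
\P(I_n=k)=\frac2N\Big(\P(J<k)-\P(T<k)+\P(T<J)\Big).
\]
Subtract the same equation for $k+1$, and use \eqref{eq:TJ}.
\end{proof}

In words, as the inserted mark moves forward it enters the arc on passing $J$ and leaves it on passing $T$. Passing any other hour changes nothing.

\subsection{The distribution of \texorpdfstring{$I_n$}{In}}

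\begin{proof}[Proof of Theorem \ref{thm:clock}]
A finite sequence is determined by its increments and its sum. By induction on $n$, the array $\delta$ is therefore the only solution of \eqref{eq:start}, \eqref{eq:sum} and \eqref{eq:diff}. We check that two other arrays solve these equations.

Let $q_{n,N}(k)$ be the right side of \eqref{eq:law}. Clearly $q_{0,N}(k)=1/N$. Equation \eqref{eq:diff} holds for $q$ term by term, since for $i\ge1$
\[
\binom{k}{i}-\binom{k-1}{i}=\binom{k-1}{i-1}\qquad\text{and}\qquad (N-1)_i=(N-1)\,(N-2)_{i-1}.
\]
Next, $\sum_{k=1}^N\binom{k-1}{i}=\binom{N}{i+1}=N(N-1)_i/(i+1)!$, while \eqref{eq:def} and Taylor's formula give $b_n(x)=\sum_{i=0}^n b_{n-i}(0)\,x^i/i!$. So for $n\ge1$,
\[
\sum_{k=1}^Nq_{n,N}(k)=2^n\sum_{i=0}^n\frac{b_{n-i}(0)}{(i+1)!}=2^n\int_0^1b_n(x)\,dx=0 .
\]
Thus $q=\delta$, which is \eqref{eq:law}.

The reflected array $r_{n,N}(k):=(-1)^n\delta_{n,N}(N+1-k)$ evidently satisfies \eqref{eq:start} and \eqref{eq:sum}. By \eqref{eq:diff} at $N-k$,
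\[
r_{n,N}(k+1)-r_{n,N}(k)=(-1)^{n-1}\,\frac2N\,\delta_{n-1,N-1}(N-k)=\frac2N\,r_{n-1,N-1}(k).
\]
Thus $r=\delta$, which is \eqref{eq:sym}.
\end{proof}

\begin{example}
To reach the clock with three pairs and six hours, start from the empty clock with three hours. In the table, each row of integers has sum $0$ (apart from the first) and has the row above as its increments, up to a common factor.
\[
\begin{array}{c|l}
(n,N)&\delta_{n,N}\\ \hline
(0,3)&(1,1,1)/3\\
(1,4)&(-3,-1,1,3)/12\\
(2,5)&(2,-1,-2,-1,2)/30\\
(3,6)&(0,2,1,-1,-2,0)/90
\end{array}
\]
So $I_3$ has law $(15,13,14,16,17,15)/90$, in agreement with the enumeration in \cite[Section 4]{EMP}.
\end{example}

\begin{remark}
The proof of \eqref{eq:sym} involves neither Bernoulli numbers nor formula \eqref{eq:law}. The sign $(-1)^n$ appears because reflection changes the sign of each of $n$ successive differences.
\end{remark}

\section{Positivity in the Bernstein basis}\label{sec:bern}

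The proofs of the two theorems are complete, and this section is an application. The checks made above on $q_{n,N}$ need only $N>n$, so $q$ satisfies \eqref{eq:start}, \eqref{eq:sum} and \eqref{eq:diff} in this wider range, where there may be no clock. Let $f_{k:N}(u)=N\binom{N-1}{k-1}u^{k-1}(1-u)^{N-k}$ be the normalized Bernstein polynomials of degree $N-1$.

\begin{proposition}
For $N>n\ge1$,
\[
1-2^nb_n(u)=\sum_{k=1}^N\Big(\frac1N-q_{n,N}(k)\Big)f_{k:N}(u).
\]
The coefficients are non-negative, and they are strictly positive if $n\ge2$.
\end{proposition}

\begin{proof}
The binomial theorem gives $\sum_k\binom{k-1}{i}f_{k:N}(u)=N(N-1)_i\,u^i/i!$. The expansion follows from this and Taylor's formula for $b_n$.

We show that $|q_{n,N}(k)|\le1/N$ by induction on $n$, starting from \eqref{eq:start}. By \eqref{eq:diff} and the induction hypothesis, the increments of $q_{n,N}$ are at most $2/(N(N-1))$ in absolute value. So \eqref{eq:sum} gives
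\[
|q_{n,N}(k)|=\frac1N\Big|\sum_{l=1}^N\big(q_{n,N}(k)-q_{n,N}(l)\big)\Big|
\le\frac{2}{N^2(N-1)}\sum_{l=1}^N|k-l|\le\frac1N .
\]
The second inequality is strict for $1<k<N$. If $n\ge2$, the increments add up to $0$ by \eqref{eq:diff} and \eqref{eq:sum}, so $q_{n,N}(1)=q_{n,N}(N)$. The first inequality is then strict for $k=1$ and $k=N$.
\end{proof}

The case $N=n+1$ proves \cite[Conjecture 3.7]{EMP}. For $n=1$ the polynomial is $2(1-u)$, which has a zero coefficient, so there the conjecture must be read with non-negative coefficients.

\end{document}
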